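\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand\N{\mathbb N}
\newcommand\tp{\operatorname{tp}}

\begin{document}
\title[Monadic second-order logic by shrinking tiles]{Monadic second-order
  logic on self-similar graphs, by shrinking tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of Bartholdi's theorem that the Schreier graph
  of a post-critically finite self-similar group, rooted at an
  eventually periodic ray, has decidable monadic second-order theory.
  We cut the graph into tiles and replace each of them by a logically
  equivalent tile of bounded size. The only result quoted is B\"uchi's
  theorem on $(\N,<)$. The same argument shows that the rays whose
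  graph satisfies a given sentence form an $\omega$-regular set, and
  yields decidability of the domino problem at every ray.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\emph{Monadic second-order logic} asks questions about a labelled graph
by quantifying over sets of vertices: is the graph connected? Is it
$3$-colourable? Can a given set of dominoes tile it? On the half-line,
an algorithm of B\"uchi~\cite{buchi} answers all such questions. On the
square grid, no algorithm answers even the last one~\cite{berger}.

Bartholdi showed in~\cite{bartholdi:mso} that a large family of fractal
graphs, among them the discrete Sierpi\'nski gasket, lies on the
decidable side. We give a simple reason for this: as far as any one
sentence can tell, such a graph is a thickened half-line.

\subsection{Decidability results}
A self-similar group acts on the set $S^\N$ of \emph{rays}, the infinite
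words over a finite alphabet $S$. The Schreier graph of an orbit has an
edge labelled $a$ from $\eta$ to $a\eta$ for each generator $a$.
Definitions are recalled in~\S\ref{ss:bounded}; as in the definition of
Schreier graphs in~\cite{bartholdi:mso}, groups are finitely generated.

\begin{mainthm}[Bartholdi; = Corollary~\ref{cor:mso}]\label{main:mso}
  Let $G$ be a post-critically finite self-similar group, and let $\xi$
  be an eventually periodic ray. The Schreier graph of $G\xi$, rooted at
  $\xi$, has decidable monadic second-order theory.
\end{mainthm}

Such a group is generated by a \emph{bounded transducer}: one in which
the number of paths of length $n$ avoiding the identity state is bounded
independently of $n$. We use nothing else. The states need not be
invertible, nor everywhere defined, so the extension to inverse
semigroups given in~\cite{bartholdi:mso} is included. Writing
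$\Gamma_\xi$ for the graph rooted at $\xi$, we prove:

\begin{mainthm}[= Theorem~\ref{thm:translate}]\label{main:translate}
  For a bounded transducer, every monadic second-order sentence about
  $\Gamma_\xi$ can be translated, effectively and independently of
  $\xi$, into a monadic second-order statement about the word $\xi$.
\end{mainthm}

The other decidability result of~\cite{bartholdi:mso} follows by
compactness:

\begin{mainthm}[Bartholdi; = Proposition~\ref{prop:domino}]
  For a post-critically finite self-similar group $G$ and an arbitrary
  ray $\xi$, the Schreier graph of $G\xi$ has decidable domino problem.
\end{mainthm}

\subsection{The method}
We cut the graph into copies of finite \emph{tiles} $T_0,T_1,\dots$,
with boundedly many copies of each. A tile meets the rest of the graph
only at boundedly many vertices. Since $T_{n+1}$ is assembled from
copies of $T_n$, the sequence of tiles looks eventually periodic to
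sentences of a given quantifier depth. We may therefore replace all
tiles by tiles of bounded size. A set of vertices then becomes a finite
tuple of subsets of $\N$, and B\"uchi's theorem applies.

The only earlier proof of Theorem~\ref{main:mso} that we know is that
of~\cite[\S4]{bartholdi:mso}. It passes to a power of the alphabet to
put the ray and the generators in a normal form, and places the vertices
at the leaves of an infinite tree. Decidability for that tree is derived
from the theorem of Muller and Schupp on pushdown
graphs~\cite{muller-schupp}, which rests on Rabin's tree
theorem~\cite{rabin}. The generators are then split into elementary
partial bijections, which are interpreted in the tree by induction. Here
there is no normal form, no splitting and no tree, and the theorems on
trees and pushdown graphs give way to the pigeonhole principle and
B\"uchi's more elementary theorem on words.

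\subsection{Earlier work and some remarks}
The tools are classical. Lemma~\ref{lem:glue} is an instance of the
composition method of Feferman--Vaught, L\"auchli and Shelah,
see~\cite{shelah,makowsky}; we include its proof. Replacing long pieces
by short equivalent ones is the contraction method of Elgot and
Rabin~\cite{elgot-rabin}, who applied it to $\N$ with, for instance, the
powers of $2$ marked; see also~\cite{carton-thomas}. Bounded transducers
are due to Sidki~\cite{sidki}, and their tile graphs, with their
recursive construction, are standard, see~\cite{bdn}.
Lemma~\ref{lem:periodic} is modelled on the recursion over boundary
colourings of tiles used for the domino problem by Barbieri and
Sablik~\cite{barbieri-sablik} and by Bartholdi. The latter raises the
possibility of extending that recursion to the whole logic, but expects
this to be hard~\cite[\S4]{bartholdi:mso}. Our proof is such an
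extension, with logical types in place of sets of colourings.

Theorem~\ref{main:translate} has two further consequences. First, the
theory of $\Gamma_\xi$ is decidable whenever that of the word $\xi$ is,
for example when $\xi$ is morphic~\cite{carton-thomas}. Second, by
B\"uchi's correspondence between formulas and automata, the rays whose
graph satisfies a given sentence form an effectively $\omega$-regular
set. For the property of having an infinite orbit this is due to
Bondarenko and W\"achter~\cite{bondarenko-wachter}.
Bartholdi~\cite{bartholdi:actions} has since proved, for a wider class
of actions, that the orbit relation is $\omega$-regular. That result
decides first-order statements about the action, but does not provide
quantification over subsets of an orbit.

Some hypothesis on $\xi$ is needed in Theorem~\ref{main:mso}. The
Basilica group has uncountably many non-isomorphic Schreier
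graphs~\cite{ddmn}, and a connected, locally finite rooted graph is
determined by its balls, hence by its theory. Only countably many of
these theories can be decidable. The undecidability results
of~\cite{bartholdi:mso} concern unbounded transducers, and we do not
revisit them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monadic second-order logic on graphs}
Fix a finite set $A$ of labels. A \emph{graph} consists of a set of
vertices, a binary relation (the \emph{$a$-edges}) for each $a\in A$,
and a finite list $p_1,p_2,\dots$ of vertices called \emph{ports}, in
which repetitions are allowed. A \emph{rooted graph} has one port.

Formulas have variables $X,Y,\dots$ ranging over sets of vertices. They
are built with connectives and quantifiers from the atomic formulas
\[X\subseteq Y,\qquad p_i\in X,\qquad
  E_a(X,Y)\equiv\text{``some $a$-edge goes from $X$ to $Y$''}.\]
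Singletons are definable from $\subseteq$, so one may also quantify over
vertices, and this logic is equivalent to that of~\cite{bartholdi:mso}.

\subsection{Types and gluing}
For a graph $\Delta$ and a tuple $\mathbf X$ of sets of vertices, let
$\tp_0(\Delta,\mathbf X)$ be the set of atomic formulas that $\mathbf X$
satisfies, and put
\[\tp_{q+1}(\Delta,\mathbf X)=
  \{\tp_q(\Delta,\mathbf X,Y):Y\text{ a set of vertices of }\Delta\}.\]
Three facts about these \emph{$q$-types} are immediate by induction on
$q$. There are finitely many of them, for given numbers of ports and
sets. They are computable when $\Delta$ is finite. They determine the
truth of all formulas of quantifier depth at most $q$. We write
$\Delta\equiv_q\Delta'$ if the two graphs have equally many ports and
$\tp_q(\Delta)=\tp_q(\Delta')$.

To \emph{glue} a possibly infinite family $(\Delta_\alpha)$ of graphs is
to take their disjoint union, add some edges between ports, and select a
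finite list of ports as the ports of the result. The \emph{recipe} of
the gluing records these choices, naming each port by the index $\alpha$
of its piece and its number in that piece.

\begin{lem}\label{lem:glue}
  If $\Delta$ and $\Delta'$ are glued by the same recipe from
  $(\Delta_\alpha)$ and $(\Delta'_\alpha)$, and
  $\Delta_\alpha\equiv_q\Delta'_\alpha$ for all $\alpha$, then
  $\Delta\equiv_q\Delta'$.
\end{lem}
\begin{proof}
  We show by induction on $q$ that tuples $\mathbf X$ in $\Delta$ and
  $\mathbf X'$ in $\Delta'$ have the same $q$-type if their restrictions
  to corresponding pieces do. For $q=0$, the formulas $X\subseteq Y$ and
  $p_i\in X$ are checked in the pieces. So is $E_a(X,Y)$: it holds when
  it holds in some piece, or when the recipe adds an $a$-edge from a
  port in $X$ to a port in $Y$.

  Suppose that the restrictions have the same $(q+1)$-types, and let $Y$
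  be a set of vertices of $\Delta$. In each $\Delta'_\alpha$ choose a
  set that gives, together with $\mathbf X'$, the same $q$-type as
  $(\mathbf X,Y)$ has in $\Delta_\alpha$. The union $Y'$ of these sets
  satisfies $\tp_q(\Delta,\mathbf X,Y)=\tp_q(\Delta',\mathbf X',Y')$ by
  induction. The other inclusion of $(q+1)$-types is symmetric.
\end{proof}

\subsection{The half-line}
The monadic second-order logic of $(\N,<)$ quantifies over integers and
sets of integers. A word $\eta_0\eta_1\dots$ over a finite alphabet,
finite or infinite, is coded by the sets of positions of its letters, so
one may quantify over words as well. A relation between integers and
words is \emph{definable} if a formula of this logic expresses it.
Arithmetic progressions and eventually periodic words are definable. So
are the lexicographic order and \emph{cofinality}, the relation between
two rays of differing in finitely many positions.

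\begin{thm}[B\"uchi~\cite{buchi}]\label{thm:buchi}
  It is decidable whether a given monadic second-order sentence holds in
  $(\N,<)$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-similar graphs}
\subsection{Bounded transducers}\label{ss:bounded}
A \emph{transducer} is a partial map $\Phi\colon A\times S\to S\times A$,
for a finite set $A$ of states and a finite alphabet $S$. We draw
$\Phi(a,s)=(t,b)$ as a transition $a\xrightarrow{s|t}b$, and write
$a\xrightarrow{u|v}b$ for a path with input word $u$ and output word
$v$. There is an identity state $e$, with $\Phi(e,s)=(s,e)$ for all $s$;
we discard the trivial case $A=\{e\}$. A path is \emph{active} if it
avoids $e$. The transducer is \emph{bounded} if, for some $K$, it has at
most $K$ active paths of each finite length.

Let $\Gamma$ be the graph with vertex set $S^\N$ that has an $a$-edge
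from $\eta$ to $\eta'$ whenever an infinite path from $a$ has input
$\eta$ and output $\eta'$; we then write $\eta'=a\eta$. Let $\Gamma_\xi$
be the connected component of $\xi$, orientations being ignored, with
root $\xi$. If the states act by permutations, or by partial bijections,
this is the Schreier graph of the orbit of $\xi$ under the group, or
inverse semigroup, that they generate.

An edge of $\Gamma$ is \emph{singular} if its path is active, and the
endpoints of such edges are the \emph{singular rays}. Every other edge
joins two cofinal rays.

\begin{lem}\label{lem:singular}
  A bounded transducer has finitely many singular edges. The singular
  rays are eventually periodic, and can be computed.
\end{lem}
\begin{proof}
  There are at most $K$ infinite active paths, since distinct ones have
  distinct long prefixes. Write one of them as $xyz$, with $y$ a
  non-empty cycle and $|xy|\le\#A$. Two of the active paths $xy^kz$
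  coincide, so $z=y^\infty$.
\end{proof}

A \emph{self-similar group} $G$ is a group of permutations of $S^\N$
that is the set of states of a possibly infinite transducer inducing its
action, with $e$ the identity. It is \emph{contracting} if all infinite
paths eventually enter a fixed finite set of states closed under
transitions; the least such set is the \emph{nucleus}. It is
\emph{post-critically finite}~\cite{bondarenko-n} if, moreover, only
finitely many left-infinite paths in the nucleus end at a state other
than $e$.

\subsection{Tiles}
Fix a bounded transducer, and orderings of $A$ and $S$. List the active
paths of length $n$ as
\[a_i\xrightarrow{u_i|v_i}b_i\qquad(i=1,\dots,k_n;\ k_n\le K),\]
in the lexicographic order of $(a_i,u_i)$. The \emph{tile} $T_n$ has
vertex set $S^n$, and an $a$-edge from $u$ to $v$ for each path
$a\xrightarrow{u|v}e$. Its ports are $u_1,v_1,\dots,u_{k_n},v_{k_n}$,
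which we also denote by $p_{n,1},\dots,p_{n,2k_n}$.

For every ray $\zeta$, the \emph{block} $S^n\zeta$ carries a copy of
$T_n$ in $\Gamma$, and
\begin{equation}\label{eq:ports}
  \text{an edge of $\Gamma$ that is not in this copy can meet the block
    only at ports.}
\end{equation}
Indeed, consider the first $n$ steps of the path of an edge with
endpoint $u\zeta$. If they end at $e$, the edge is in the copy.
Otherwise they form an active path with input or output $u$.

\begin{lem}\label{lem:periodic}
  Given $q$, one can compute $m\ge0$ and $\ell\ge1$ such that
  $T_{n+\ell}\equiv_qT_n$ for all $n\ge m$.
\end{lem}
\begin{proof}
  The tile $T_{n+1}$ contains a copy of $T_n$ on $S^ns$ for each
  $s\in S$. Its remaining edges, and its ports, come from extending the
  $i$th active path by a transition $b_i\xrightarrow{s|t}c$. If $c=e$ we
  get an $a_i$-edge from $u_is$ to $v_it$. If $c\ne e$ we get an active
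  path from $a_i$ to $c$, with ports $u_is$ and $v_it$; these new paths
  are ordered by $(i,s)$.

  Thus $T_{n+1}$ is glued from copies of $T_n$, and the list
  $L_n=((a_i,b_i))_{i\le k_n}$ determines both the recipe and $L_{n+1}$.
  By Lemma~\ref{lem:glue}, the pair $(L_n,\tp_q(T_n))$ determines the
  next pair. These pairs are computable, and take finitely many values
  because $k_n\le K$. Compute them until one repeats.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decidability results}
\begin{thm}\label{thm:translate}
  From a bounded transducer and a sentence $\phi$ about rooted graphs,
  one can compute a formula $\phi^*$ such that, for every ray $\xi$,
  \[\Gamma_\xi\models\phi\quad\Longleftrightarrow\quad
    (\N,<)\models\phi^*(\xi).\]
\end{thm}
\begin{proof}
  The component of the root is the least set that contains the root and
  has no edge to or from its complement. Let $\psi$ be $\phi$ with its
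  quantifiers restricted to subsets of that set, and let $q$ be the
  quantifier depth of $\psi$.

  \emph{Cutting.} Put $\xi^0=\xi$, and let $\xi^1,\dots,\xi^r$ be the
  singular rays. Let $\Delta$ be the subgraph of $\Gamma$ induced on the
  rays cofinal with some $\xi^j$, with root $\xi$. No edge joins
  $\Delta$ to its complement, so $\Gamma_\xi\models\phi$ if and only if
  $\Delta\models\psi$.

  Call $(n,j,s)\in\N\times\{0,\dots,r\}\times S$ \emph{admissible} if
  $\xi^j$ is cofinal with none of $\xi^0,\dots,\xi^{j-1}$, and either
  $n=0$ or $s\ne\xi^j_n$. Sorting the rays cofinal with $\xi^j$ by the
  last position at which they differ from it partitions $\Delta$ into
  the blocks
  \[S^n\,s\,\xi^j_{>n},\qquad(n,j,s)\text{ admissible},\]
  where $\xi^j_{>n}=\xi^j_{n+1}\xi^j_{n+2}\cdots$. By~\eqref{eq:ports},
  $\Delta$ is glued from one copy of $T_n$ for each admissible
  $(n,j,s)$, by adding all edges of $\Gamma$ between ports. The root is
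  the only vertex, and a port, of the copy indexed by $(0,0,\xi_0)$.

  \emph{Shrinking.} Take $m,\ell$ from Lemma~\ref{lem:periodic}. Put
  $f(n)=n$ for $n<m+\ell$ and $f(n)=f(n-\ell)$ otherwise, so that
  $T_{f(n)}\equiv_qT_n$. Glue a graph $\Delta'$ by the same recipe as
  $\Delta$, with $T_{f(n)}$ in place of each $T_n$. By
  Lemma~\ref{lem:glue}, $\Delta\models\psi$ if and only if
  $\Delta'\models\psi$.

  The vertices of $\Delta'$ are the tuples $(n,j,s,w)$ with $(n,j,s)$
  admissible and $w\in S^{f(n)}$. They lie in $\N\times Z$, for the
  finite set $Z=\{0,\dots,r\}\times S\times S^{<m+\ell}$. There is an
  $a$-edge from the vertex $(n,j,s,w)$ to the vertex $(n',j',s',w')$
  exactly when
  \begin{enumerate}
  \item[(i)] $(n,j,s)=(n',j',s')$ and $T_{|w|}$ has an $a$-edge from $w$
    to $w'$; or
  \item[(ii)] for some $i,i'$ with $w=p_{|w|,i}$ and $w'=p_{|w'|,i'}$,
    we have
    \[a\bigl(p_{n,i}\,s\,\xi^j_{>n}\bigr)=p_{n',i'}\,s'\,\xi^{j'}_{>n'}.\]
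  \end{enumerate}

  \emph{Translating.} For fixed coordinates in $Z$, these descriptions
  of vertices and edges are definable conditions on $n,n',\xi$. Indeed
  the singular rays are definable by Lemma~\ref{lem:singular}, hence so
  is admissibility, and the fibres of $f$ are points or arithmetic
  progressions. For (ii), note that one may quantify over paths of the
  transducer, a path being an initial state and a word of consecutive
  transitions. This defines the relation $a\eta=\eta'$. It also defines
  $p_{n,i}$ from $n$, for fixed $i$: it is the input or output of the
  active path of length $n$ that has exactly $\lceil i/2\rceil-1$
  lexicographic predecessors among such paths. Finally the ray
  $p_{n,i}\,s\,\xi^j_{>n}$ is defined by prescribing its letters before,
  at and after position $n$.

  Now replace each variable $X$ of $\psi$ by a tuple $(X_z)_{z\in Z}$ of
  subsets of $\N$, subject to $(n,z)$ being a vertex for all $n\in X_z$.
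  Translate $X\subseteq Y$ coordinatewise, $E_a(X,Y)$ by means of (i)
  and (ii), and membership of the root in $X$ by
  $\bigvee_{s\in S}(\xi_0=s\wedge0\in X_{(0,s,\varepsilon)})$, with
  $\varepsilon$ the empty word. The resulting formula $\phi^*(\xi)$
  states that $\Delta'\models\psi$. It was computed from the transducer
  and $\phi$ alone.
\end{proof}

\begin{cor}\label{cor:mso}
  Let $\xi$ be an eventually periodic ray. For every bounded transducer,
  $\Gamma_\xi$ has decidable monadic second-order theory. In particular,
  for a post-critically finite group $G$, so does the rooted Schreier
  graph of $G\xi$ with respect to the nucleus, or to any other finite
  subset $F$ of $G$.
\end{cor}
\begin{proof}
  Since $\xi$ is definable, Theorem~\ref{thm:buchi} decides
  $\phi^*(\xi)$.

  It remains to produce a bounded transducer from $G$. By minimality,
  each state of the nucleus has a predecessor in the nucleus. Its active
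  paths therefore extend to left-infinite ones, so there are boundedly
  many of each length. Let $A$ consist of all states reachable from $e$,
  from $F$, and from a finite generating set of $G$. By K\"onig's lemma,
  paths from these finitely many elements enter the nucleus within a
  bounded number of steps. Thus $A$ is a finite, bounded transducer
  generating $G$. The Schreier graph is $\Gamma_\xi$ with only the edges
  labelled in $F$ retained.
\end{proof}

\subsection{The domino problem}
A \emph{tileset} is a set $\Theta\subseteq B\times A\times B$, with $B$
finite. It \emph{tiles} a graph if there is a colouring $\tau$ of the
vertices by $B$ with $(\tau(x),a,\tau(y))\in\Theta$ for every $a$-edge
from $x$ to $y$. The \emph{domino problem} of the graph asks whether a
given tileset tiles it. This is expressed by a sentence with one set
variable per colour. To treat arbitrary rays, we reduce to a singular
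one.

\begin{prop}\label{prop:domino}
  Let the states of a bounded transducer generate a group $G$ of
  permutations of $S^\N$. Then $\Gamma_\xi$ has decidable domino problem
  for every ray $\xi$.
\end{prop}
\begin{proof}
  We may assume that $G\xi$ is infinite and, by Corollary~\ref{cor:mso},
  that it contains no singular ray. The length-$n$ prefixes of rays in
  $G\xi$ form an orbit $O_n\subseteq S^n$. Since $G\xi$ is not contained
  in one block, some active path of length $n$ has its input in $O_n$.
  By K\"onig's lemma there is a singular ray $\eta$ whose prefix of
  length $n$ lies in $O_n$ for all $n$.

  For $\theta\in\{\xi,\eta\}$, let $\Gamma^n_\theta$ be the subgraph of
  $\Gamma_\theta$ that keeps only the edges whose path reaches $e$
  within $n$ steps. Its components are copies of the components of $T_n$
  that meet $O_n$, and each of these occurs. So a tileset tiles
  $\Gamma^n_\xi$ if and only if it tiles $\Gamma^n_\eta$. By
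  compactness, it tiles $\Gamma_\xi=\bigcup_n\Gamma^n_\xi$ if and only
  if it tiles $\bigcup_n\Gamma^n_\eta$.

  The latter graph is $\Gamma_\eta$ without its finitely many singular
  edges, each of which is specified by its label and a fixed walk from
  the root to its tail. Tileability is thus a sentence about
  $\Gamma_\eta$, and Corollary~\ref{cor:mso} decides it.
\end{proof}

\subsection{The Sierpi\'nski gasket}
We end with an illustration. The Hanoi tower group has alphabet
$S=\{0,1,2\}$ and states $e,h_0,h_1,h_2$, with transitions
\[h_s\xrightarrow{s|s}h_s,\qquad
  h_s\xrightarrow{t|t'}e\quad\text{for }\{s,t,t'\}=S.\]
There are three active paths of each length. The tile $T_n$ is the $n$th
approximation of the gasket, and its ports are its corners
$0^n,1^n,2^n$. Apart from its root, $\Gamma_{0^\infty}$ consists of two
tiles of each level $n$, on the blocks $S^n10^\infty$ and
$S^n20^\infty$. For $n\ge1$, each of them is joined at its corners to
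the other one, to a tile of level $n-1$ and to a tile of level $n+1$.
The graph is thus a one-sided ladder whose nodes are larger and larger
triangles. Shrinking the triangles makes the ladder eventually periodic,
and no sentence of depth at most $q$ detects the change.

\end{document}
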